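# A short proof of Panov's precompactness and decay theorems for scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panov proved a strong precompactness theorem for fluxes that are merely continuous in the unknown, assuming non-degeneracy only at the weak limit. He also found the exact condition for the decay of periodic entropy solutions. His proofs use H-measures with continuous indices. We give short proofs of both theorems, in full generality, without H-measures. The key step is to choose truncation levels that maximize a determinant. Precompactness then follows from one application of Plancherel's theorem, and decay from the product rule for Fourier coefficients.

## 1. Introduction

### The theorems

Call a continuous curve $\psi:\mathbb R\to\mathbb R^m$ *non-degenerate at* $p$ if there is no $\xi\ne0$ for which $\xi\cdot\psi$ is constant on a neighbourhood of $p$.

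Let $\Omega\subset\mathbb R^n$ be open. Let $\varphi:\Omega\times\mathbb R\to\mathbb R^n$ be a Carathéodory function with $\max_{|\lambda|\le M}|\varphi(\cdot,\lambda)|\in L^2_{\rm loc}(\Omega)$ for every $M$. Put
$$\Theta_c(x,\lambda)=\mathbf 1_{\{\lambda>c\}}\bigl(\varphi(x,\lambda)-\varphi(x,c)\bigr).$$

**Theorem A** (Panov [P16]). *Let $u_k\rightharpoonup u$ weakly-$*$ in $L^\infty(\Omega)$. Assume that:*

- **(A1)** *for each $c\in\mathbb R$, the sequence $\operatorname{div}\Theta_c(x,u_k)$ is precompact in $W^{-1,d}_{\rm loc}(\Omega)$ for some $d>1$;*
- **(A2)** *for a.e. $x$, the curve $\varphi(x,\cdot)$ is non-degenerate at $u(x)$.*

*Then $u_k\to u$ in $L^1_{\rm loc}(\Omega)$.*

The second theorem concerns the equation
$$u_t+\operatorname{div}_x\varphi(u)=0,\qquad \varphi\in C(\mathbb R,\mathbb R^n).$$
Put $\Psi(\lambda)=(\lambda,\varphi(\lambda))$ and $Q_c(\lambda)=\operatorname{sign}(\lambda-c)(\Psi(\lambda)-\Psi(c))$. A function $u\in L^\infty((0,\infty)\times\mathbb R^n)$ is an *entropy solution* with data $u_0$ if $\operatorname{div}_{t,x}Q_c(u)\le0$ for all $c$ and $\operatorname{ess\,lim}_{t\to0}u(t)=u_0$ in $L^1_{\rm loc}$.

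Let $\Lambda\subset\mathbb R^n$ be a lattice of full rank and $\Lambda'$ its dual. Give $\mathbb T^n=\mathbb R^n/\Lambda$ the normalized Lebesgue measure.

**Theorem B** (Panov [P16]). *For $I\in\mathbb R$ the following are equivalent.*

- **(B1)** *There is no $\xi\in\Lambda'\setminus\{0\}$ for which $\xi\cdot\varphi$ is affine on a neighbourhood of $I$.*
- **(B2)** *Every entropy solution with bounded $\Lambda$-periodic data of mean $I$ satisfies $u(t)\to I$ in $L^1(\mathbb T^n)$ as $t\to\infty$.*

### Previous work

Both theorems were first obtained under non-degeneracy at every level [P10, P13]. Earlier decay results include [CF, DV], and Dafermos [D] proved Theorem B for $C^2$ fluxes.

In one space dimension the div–curl lemma is available [T], including for continuous fluxes (see [P16b] and [P22, §6]). A compensated compactness argument in two space dimensions, with additional time regularity, is given in [TRB]. Velocity averaging [LPT] works in every dimension, but uses the derivative $\partial_\lambda\varphi$.

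To my knowledge, no proof of either theorem in full generality is simpler than the original one. Later papers use or extend Theorem B [P17, P19], and recent work on rough fluxes and on traces still relies on Panov's compactness theory [Mi, EKKM].

The original proof of Theorem A needs a two-parameter family of H-measures, its disintegration, its one-sided limits in both parameters, and a localization principle for those limits. The original proof of Theorem B needs all of this, together with the rescaling of [CF] and a second localization theorem from [P13].

### What is new

The proofs below are new, and they use none of the tools in the preceding paragraph. They rest on two observations.

1. After a suitable linear change of coordinates, a matrix of truncated fluxes is uniformly bounded. Outside a small punctured interval it equals a diagonal matrix of step functions (Lemma 1).
2. The change of coordinates may be arbitrarily ill-conditioned, but it does not affect the constants in the estimates we need, (2) and (9).

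The two proofs share only Lemma 1.

Several ingredients are borrowed. Shrinking the truncation interval, and studying the correlation of the level sets on the two sides of a value, are ideas from [P16]. Maximizing a determinant is the classical proof of Auerbach's lemma. The use of Plancherel's theorem follows Murat and Tartar [Mu, T]. Passing to an $\omega$-limit solution is standard in this subject; see [DV] and the references there.

### Standard facts used

Besides textbook analysis (the Rellich, Kolmogorov–Riesz and Mikhlin theorems), we use two facts.

**(Y) Young measures** [T, B]. If $|u_k|\le M$, there are a subsequence and a measurable family of probability measures $\nu_x$ on $[-M,M]$ such that
$$\int_\Omega h(x,u_k)\,dx\to\int_\Omega\langle h\rangle\,dx,\qquad \langle h\rangle(x):=\int h(x,\lambda)\,d\nu_x(\lambda).$$
This holds for every Carathéodory function $h$ with $\max_{|\lambda|\le M}|h(\cdot,\lambda)|\in L^1(\Omega)$.

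**(W) Periodic well-posedness** ([K], [P01]; see also [P17, §1]). For bounded periodic data, the entropy solution is unique and periodic. It conserves its mean and belongs to $C([0,\infty);L^1(\mathbb T^n))$. For two such solutions, $\|u(t)-w(t)\|_1$ is nonincreasing in $t$.

The contraction in (W) is Kruzhkov's doubling inequality integrated over the torus. Time continuity follows from it by comparing $u$ with its time translates.

Throughout, $|\cdot|$ is the Euclidean norm of a vector or matrix. The divergence of a matrix field is taken column by column.

## 2. The normalization lemma

Let $T_{p,q}\lambda$ be the point nearest to $\lambda$ in the closed interval with endpoints $p$ and $q$. For a given $p$, put
$$f=\mathbf 1_{(p,\infty)},\qquad g=\mathbf 1_{(-\infty,p)},\qquad J_\delta=\{\lambda:0<|\lambda-p|<\delta\}.$$
Given a curve $\psi:\mathbb R\to\mathbb R^m$ and levels $q_1,\dots,q_m\neq p$, define an $m\times m$ matrix $F(\lambda)$ and a diagonal matrix $D(\lambda)$ by
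$$F(\lambda)e_j=\psi(T_{p,q_j}\lambda)-\psi(p),\qquad
D_{jj}=\begin{cases}f&\text{if }q_j>p,\\ g&\text{if }q_j<p.\end{cases}\tag{1}$$

**Lemma 1.** *Let $\psi$ be non-degenerate at $p$, and let $\delta>0$. There are levels $q_1,\dots,q_m\ne p$ and a real invertible matrix $A$ such that all entries of $AF(\lambda)$ lie in $[-1,1]$ for every $\lambda$, and*
$$AF(\lambda)=D(\lambda)\qquad\text{for }\lambda\notin J_\delta .$$

*Proof.* By non-degeneracy, the vectors $\psi(q)-\psi(p)$ with $|q-p|\le\delta$ span $\mathbb R^m$. Choose $q_1,\dots,q_m\in[p-\delta,p+\delta]$ to maximize $|\det V|$, where $V$ has columns $\psi(q_j)-\psi(p)$. The maximum is positive, so $q_j\ne p$ and we may set $A=V^{-1}$.

By Cramer's rule and maximality, every coordinate of $A(\psi(q)-\psi(p))$ lies in $[-1,1]$ when $|q-p|\le\delta$. This gives the bound on $AF$.

Now let $\lambda\notin J_\delta$. If $\lambda$ lies strictly on the same side of $p$ as $q_j$, then $T_{p,q_j}\lambda=q_j$, so $AF(\lambda)e_j=e_j$. Otherwise $T_{p,q_j}\lambda=p$, so $AF(\lambda)e_j=0$. In both cases this is $D(\lambda)e_j$. ∎

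The sets $J_\delta$ decrease to the empty set as $\delta\to0$. Hence $\nu(J_\delta)\to0$ for every probability measure $\nu$, even one with an atom at $p$.

In both proofs we shall show that $\nu((p,\infty))\,\nu((-\infty,p))=0$ for a probability measure $\nu$ with mean $p$. Such a measure lies on one side of its mean, so it is the Dirac mass at $p$.

## 3. Proof of Theorem A

We first put the differential constraint in Fourier form. This step is routine.

**Lemma 2.** *Let $F_k$ be matrix fields on $\mathbb R^n$ with $|F_k|\le G$, where $G\in L^2$ has compact support. Suppose that $F_k\rightharpoonup0$ in $L^2$ and $\operatorname{div}F_k\to0$ in $W^{-1,d}(\mathbb R^n)$, where $1<d\le2$. Then*
$$\rho_k(\xi):=|\xi^{T}\widehat{F_k}(\xi)|/|\xi|\to0\quad\text{in }L^2(\mathbb R^n).$$

*Proof.* The operator $R=(1-\Delta)^{-1/2}\operatorname{div}$ has norm at most $1$ on $L^2$. By Mikhlin's theorem it is bounded on $L^{d'}$, where $d'=d/(d-1)$. By hypothesis, $RF_k\to0$ in $L^d$. Splitting one factor according to whether $G\le N$ gives
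$$\|RF_k\|_2^2\le\|RF_k\|_d\,\|R(\mathbf 1_{\{G\le N\}}F_k)\|_{d'}+\|G\|_2\,\|\mathbf 1_{\{G>N\}}G\|_2 .$$
Letting $k\to\infty$ and then $N\to\infty$ shows that $RF_k\to0$ in $L^2$. This proves the claim on $|\xi|\ge1$.

On $|\xi|<1$ use bounded convergence, since $\widehat{F_k}\to0$ pointwise and $|\widehat{F_k}|\le\|G\|_1$. ∎

Pass to a subsequence as in (Y). Define $F(x,\lambda)$ and $D(\lambda)$ by (1), with $\psi=\varphi(x,\cdot)$ and $m=n$.

**Proposition 3.** *Assume (A1). For a.e. $x$, the inequality*
$$\nu_x((p,\infty))\,\nu_x((-\infty,p))\le\Bigl(\int|AF(x,\lambda)-D(\lambda)|^2\,d\nu_x(\lambda)\Bigr)^{1/2}\tag{2}$$
*holds simultaneously for all $p$, all $q_1,\dots,q_n\ne p$ and all real invertible matrices $A$.*

*Proof.* Fix $p$, the $q_j$, $A$ and $l\in\mathbb N$. Until the end of the proof, replace $f$ and $g$, also inside $D$, by the continuous functions
$$f(\lambda)=\min\{1,l(\lambda-p)^+\},\qquad g(\lambda)=\min\{1,l(p-\lambda)^+\}.$$
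We still have $fg=0$. Put $E=AF-D$.

*Step 1: cut off and centre.* Fix a real $\chi\in C_c^\infty(\Omega)$ with $\|\chi\|_2=1$. For each of $h=f,g,F,D,E$, put
$$h_k(x)=\chi(x)\bigl(h(x,u_k(x))-\langle h\rangle(x)\bigr).$$
By (Y), $h_k\rightharpoonup0$ in $L^2$, and
$$\|h_k\|_2^2\to\int\chi^2\bigl(\langle|h|^2\rangle-|\langle h\rangle|^2\bigr),\qquad
\int f_kg_k\to-\int\chi^2\langle f\rangle\langle g\rangle.\tag{3}$$

We check that Lemma 2 applies to $F_k$. The growth condition on $\varphi$ supplies $G$. Choose $d\in(1,2]$ so that (A1) holds at the levels $p,q_1,\dots,q_n$. For $a\le b$,
$$\varphi(x,T_{a,b}\lambda)=\varphi(x,a)+\Theta_a(x,\lambda)-\Theta_b(x,\lambda).$$
So each column of $F_k$ is a difference of two fields $\chi\Theta_c(x,u_k)$, plus a fixed compactly supported $L^2$ field. Moreover,
$$\operatorname{div}\bigl(\chi\Theta_c(x,u_k)\bigr)=\chi\operatorname{div}\Theta_c(x,u_k)+\nabla\chi\cdot\Theta_c(x,u_k).$$
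The first term is precompact in $W^{-1,d}$ by (A1), and the second by Rellich's theorem. Since $F_k\rightharpoonup0$, it follows that $\operatorname{div}F_k\to0$ in $W^{-1,d}$. Lemma 2 gives $\|\rho_k\|_2\to0$.

*Step 2: the main estimate.* For $\xi\ne0$, let $\eta$ be the unit vector in the direction of $(A^T)^{-1}\xi$. Then $A^T\eta$ is parallel to $\xi$ and has length at most $|A|$. Hence $|\eta^TA\widehat{F_k}(\xi)|\le|A|\rho_k(\xi)$.

The matrix $\widehat{D_k}=A\widehat{F_k}-\widehat{E_k}$ is diagonal, and each diagonal entry is $\widehat{f_k}$ or $\widehat{g_k}$. Therefore, at the frequency $\xi$,
$$\min\bigl(|\widehat{f_k}|,|\widehat{g_k}|\bigr)\le|\eta^T\widehat{D_k}|\le|\widehat{E_k}|+|A|\rho_k .$$
Multiply by $\max(|\widehat{f_k}|,|\widehat{g_k}|)$ and integrate. By Plancherel and Cauchy–Schwarz,
$$\Bigl|\int f_kg_k\Bigr|\le\bigl(\|E_k\|_2+|A|\,\|\rho_k\|_2\bigr)\bigl(\|f_k\|_2+\|g_k\|_2\bigr).$$
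A function with values in $[0,1]$ has variance at most $1/4$. So, by (3), the last factor has limit at most $1$. Letting $k\to\infty$ gives
$$\int\chi^2\langle f\rangle\langle g\rangle\le\Bigl(\int\chi^2\langle|E|^2\rangle\Bigr)^{1/2}.$$

*Step 3: pass to a point.* Let $\chi^2$ run through a standard approximate identity centred at a common Lebesgue point of $\langle f\rangle\langle g\rangle$ and $\langle|E|^2\rangle$. We obtain
$$\langle f\rangle\langle g\rangle\le\langle|E|^2\rangle^{1/2}\quad\text{a.e. in }\Omega.\tag{4}$$
Outside a single null set, $\varphi(x,\cdot)$ is continuous and (4) holds for all $l$ and all rational $p,q_j,A$.

Fix such an $x$. For each $l$, both sides of (4) are continuous in $(p,q_1,\dots,q_n,A)$ on the open set where $q_j\ne p$ and $\det A\ne0$. So (4) holds on that whole set. Finally let $l\to\infty$. Bounded convergence gives (2). ∎

**Proof of Theorem A.** For a.e. $x$, Proposition 3 and (A2) apply, and $\nu_x$ has mean $p:=u(x)$. Fix such an $x$.

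For $\delta>0$, take the $q_j$ and $A$ from Lemma 1. Then $|AF-D|\le2n\,\mathbf 1_{J_\delta}$, so (2) gives
$$\nu_x((p,\infty))\,\nu_x((-\infty,p))\le2n\,\nu_x(J_\delta)^{1/2}.$$
The right side tends to $0$ as $\delta\to0$. Hence $\nu_x$ is the Dirac mass at $u(x)$.

Applying (Y) to $\mathbf 1_K(x)|\lambda-u(x)|$ shows that the subsequence converges to $u$ in $L^1(K)$ for every compact $K\subset\Omega$. The same argument applies to any subsequence of the original sequence, so the whole sequence converges. ∎

## 4. Proof of Theorem B

### (B1) implies (B2)

*Step 1: a limit solution without dissipation.* By (W),
$$\|u(t,\cdot+y)-u(t)\|_1\le\|u_0(\cdot+y)-u_0\|_1 .$$
By the Kolmogorov–Riesz theorem, the closure $K$ of $\{u(t):t\ge0\}$ in $L^1(\mathbb T^n)$ is compact. It is also bounded in $L^\infty$.

Choose $t_j\to\infty$ such that $u(t_j)$ converges. By contraction, $u(t_j+t)$ converges in $L^1$, uniformly in $t\ge0$. The limit $v\in C([0,\infty);K)$ is an entropy solution of mean $I$.

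Constants are solutions, so $\|u(s)-c\|_1$ is nonincreasing in $s$. Hence
$$\|v(t)-c\|_1=\lim_{s\to\infty}\|u(s)-c\|_1=:\ell(c)\qquad\text{for all }t\ge0,\ c\in\mathbb R.\tag{5}$$
This has two consequences.

First, the law $\nu$ of the function $v(t,\cdot)$ on $\mathbb T^n$ does not depend on $t$, because $2\nu=\ell''$ in the sense of distributions. It has mean $I$. By (5) with $c=I$, it suffices to show that $\nu$ is the Dirac mass at $I$.

Second, the nonnegative measure $-\operatorname{div}_{t,x}Q_c(v)$ on $(0,\infty)\times\mathbb T^n$ vanishes on all test functions that depend only on $t$. It is therefore zero. For $a\le b$ we have
$$2\Psi(T_{a,b}\lambda)=\Psi(a)+\Psi(b)+Q_a(\lambda)-Q_b(\lambda).$$
Thus every truncation of $v$ is a weak solution:
$$\partial_t(T_{a,b}v)+\operatorname{div}_x\varphi(T_{a,b}v)=0.\tag{6}$$

*Step 2: Parseval's identity.* For a bounded Borel function $h$ on $\mathbb R$ and $\xi\in\Lambda'$, write
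$$h_\xi(t)=\int_{\mathbb T^n}h(v(t,x))\,e^{-2\pi i\xi\cdot x}\,dx .$$
The map $t\mapsto h(v(t))\in L^2(\mathbb T^n)$ is continuous and has precompact range. For continuous $h$, this holds because $w\mapsto h(w)$ is continuous from $K$ to $L^2$. The general case follows by approximation, uniformly in $t$: continuous functions are dense in $L^2(\nu)$, and
$$\|h(v(t))-\tilde h(v(t))\|_2=\|h-\tilde h\|_{L^2(\nu)}\quad\text{for all }t.$$
Consequently, the Fourier series of $h(v(t))$ converges in $L^2$ uniformly in $t$.

Take $p=I$, $f=\mathbf 1_{(I,\infty)}$ and $g=\mathbf 1_{(-\infty,I)}$. Since $fg=0$, Parseval's identity gives
$$\nu((I,\infty))\,\nu((-\infty,I))=-\sum_{\xi\in\Lambda'\setminus\{0\}}f_\xi(t)\,\overline{g_\xi(t)},\tag{7}$$
and the series converges uniformly in $t$. Write $\mathcal M_\tau w=\tau^{-1}\int_0^\tau w(t)\,dt$. Averaging (7) in time, we see that it suffices to prove
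$$\lim_{\tau\to\infty}\mathcal M_\tau\bigl(f_\xi\overline{g_\xi}\bigr)=0\qquad\text{for each }\xi\in\Lambda'\setminus\{0\}.\tag{8}$$

*Step 3: one Fourier mode.* Fix such a $\xi$. By (B1), the plane curve $\psi(\lambda)=(\lambda,\xi\cdot\varphi(\lambda))$ is non-degenerate at $I$. For $\delta>0$, take $F$, $D$ and $A$ from Lemma 1 with $m=2$, and put $\varepsilon=\nu(J_\delta)$.

Let $(y_j,z_j)^T$, $j=1,2$, be the columns of $F_\xi(t)$. They are bounded and continuous in $t$. Testing (6) against $e^{-2\pi i\xi\cdot x}$ gives $y_j'=-2\pi i z_j$.

For a complex $2\times2$ matrix $H$, let
$$\beta(H)=H_{11}\overline{H_{22}}-H_{21}\overline{H_{12}}.$$
This is the determinant of $H$ with its second column conjugated. Since $A$ is real,
$$\beta(AF_\xi)=\det A\,\bigl(y_1\overline{z_2}-z_1\overline{y_2}\bigr)=\frac{\det A}{2\pi i}\,\bigl(y_1\overline{y_2}\bigr)' .$$
The right side is the derivative of a bounded function, so $\mathcal M_\tau\beta(AF_\xi)\to0$.

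By Lemma 1, the entries of $AF_\xi$ and $D_\xi$ have modulus at most $1$, and corresponding entries differ by at most $2\varepsilon$. Thus $|\beta(AF_\xi)-\beta(D_\xi)|\le8\varepsilon$ for all $t$, and
$$\limsup_{\tau\to\infty}|\mathcal M_\tau\beta(D_\xi)|\le8\varepsilon.\tag{9}$$

Now $\beta(D_\xi)$ is one of $f_\xi\overline{g_\xi}$, $g_\xi\overline{f_\xi}$, $|f_\xi|^2$ and $|g_\xi|^2$. In the last two cases, apply Cauchy–Schwarz in $t$ together with $|f_\xi|,|g_\xi|\le1$. In all four cases,
$$\limsup_{\tau\to\infty}\bigl|\mathcal M_\tau\bigl(f_\xi\overline{g_\xi}\bigr)\bigr|\le\max\bigl\{8\varepsilon,\sqrt{8\varepsilon}\bigr\}.$$
The left side does not depend on $\delta$, and $\varepsilon\to0$ as $\delta\to0$. This proves (8), and hence (B2).

### (B2) implies (B1)

We use the usual travelling wave, as in [P16]. Suppose that $\xi\cdot\varphi(\lambda)-s\lambda$ is constant on $[I-\delta,I+\delta]$ for some $\xi\in\Lambda'\setminus\{0\}$, $s\in\mathbb R$ and $\delta>0$. Put
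$$u(t,x)=I+\delta\sin\bigl(2\pi(\xi\cdot x-st)\bigr).$$

For each $c$, the function $(-s,\xi)\cdot Q_c(\lambda)$ is constant on $[I-\delta,I+\delta]$. Indeed, it vanishes if $c$ lies in this interval, and otherwise $\operatorname{sign}(\lambda-c)$ is constant there. Since $Q_c(u)$ depends only on $\xi\cdot x-st$, it follows that $\operatorname{div}_{t,x}Q_c(u)=0$.

So $u$ is a periodic entropy solution of mean $I$. But $\|u(t)-I\|_1$ is a positive constant, so (B2) fails. ∎

## References

[B] J. M. Ball, A version of the fundamental theorem for Young measures, in *PDEs and Continuum Models of Phase Transitions*, Lecture Notes in Phys. 344, Springer, 1989, 207–215.

[CF] G.-Q. Chen, H. Frid, Decay of entropy solutions of nonlinear conservation laws, *Arch. Ration. Mech. Anal.* 146 (1999), 95–127.

[D] C. M. Dafermos, Long time behavior of periodic solutions to scalar conservation laws in several space dimensions, *SIAM J. Math. Anal.* 45 (2013), 2064–2070.

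[DV] A. Debussche, J. Vovelle, Long-time behavior in scalar conservation laws, arXiv:0812.3537.

[EKKM] M. Erceg, K. Karlsen, N. Konatar, D. Mitrović, Existence of strong initial traces for stochastic conservation laws, arXiv:2609.20735.

[K] S. N. Kruzhkov, First order quasilinear equations in several independent variables, *Math. USSR Sb.* 10 (1970), 217–243.

[LPT] P.-L. Lions, B. Perthame, E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, *J. Amer. Math. Soc.* 7 (1994), 169–191.

[Mi] D. Mitrović, Multidimensional scalar conservation laws with discontinuous flux: well-posedness without non-degeneracy, arXiv:2607.17310.

[Mu] F. Murat, Compacité par compensation, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) 5 (1978), 489–507.

[P01] E. Yu. Panov, A remark on the theory of generalized entropy sub- and supersolutions of the Cauchy problem for a first-order quasilinear equation, *Differ. Equ.* 37 (2001), 272–280.

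[P10] E. Yu. Panov, Existence and strong pre-compactness properties for entropy solutions of a first-order quasilinear equation with discontinuous flux, *Arch. Ration. Mech. Anal.* 195 (2010), 643–673.

[P13] E. Yu. Panov, On decay of periodic entropy solutions to a scalar conservation law, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 30 (2013), 997–1007.

[P16] E. Yu. Panov, On a condition of strong precompactness and the decay of periodic entropy solutions to scalar conservation laws, *Netw. Heterog. Media* 11 (2016), 349–367; arXiv:1504.00835.

[P16b] E. Yu. Panov, Long time asymptotics of periodic generalized entropy solutions of scalar conservation laws, *Math. Notes* 100 (2016), 113–122.

[P17] E. Yu. Panov, On the long time behavior of almost periodic entropy solutions to scalar conservation laws, arXiv:1701.01808.

[P19] E. Yu. Panov, Decay of periodic entropy solutions to degenerate nonlinear parabolic equations, arXiv:1901.05036.

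[P22] E. Yu. Panov, On entropy solutions of scalar conservation laws with discontinuous flux, arXiv:2205.07971.

[T] L. Tartar, Compensated compactness and applications to partial differential equations, in *Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV*, Res. Notes in Math. 39, Pitman, 1979, 136–212.

[TRB] E. Tadmor, M. Rascle, P. Bagnerini, Compensated compactness for 2D conservation laws, *J. Hyperbolic Differ. Equ.* 2 (2005), 697–712.
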